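\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\a{\alpha}
\def\ep{\epsilon}
\def\si{\sigma}
\def\om{\omega}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\pa{\partial}
\def\les{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cs}{\mathcal{C}_s}
\newcommand{\cyl}{\mathbf{1}_{s\leq R}}
\newcommand{\good}{\overline{\pa_v}}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of global existence for nonlinear wave equations with large energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of S. Yang's theorem that semilinear wave equations on
$\R^+\times\R^3$ with the null condition have global solutions for a class of data
of arbitrarily large energy. The proof uses one multiplier and one bootstrap
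argument. The original statement needs four corrections, and we show by examples
that none of them can be omitted.
\end{abstract}

\section{Introduction}

We consider real solutions of
\begin{equation}\label{eq}
\begin{cases}
\Box\phi=(-\pa_t^2+\Delta)\phi=F(t,x,U),\qquad U=(\phi,\pa\phi),\\
(\phi,\pa_t\phi)|_{t=0}=(\phi_0,\phi_1)
\end{cases}
\end{equation}
on $\R^+\times\R^3$ with smooth data. The function $F$ is smooth and vanishes to
second order at $U=0$. Outside a cylinder of large radius $R$ it obeys the null
condition
\begin{equation}\label{null}
F=A^{\mu\nu}\pa_\mu\phi\,\pa_\nu\phi+O(|U|^3)\quad\text{as }U\to0,\qquad |x|\geq R,
\end{equation}
where the constant quadratic form $A$ vanishes on the light cone. The growth of $F$
for large $U$ is not restricted.

\bigskip

Global existence for small data under the null condition goes back to Christodoulou
\cite{Ch} and Klainerman \cite{Kl}. For recent proofs by other methods, see
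Facci--Metcalfe \cite{FM} and Zhang--Zhou \cite{ZZ}. Large data may lead to blow up.
Families of global solutions with large energy were found by Wang--Yu \cite{WY} and
Miao--Pei--Yu \cite{MPY} with the short pulse method, and by Beceanu--Soffer \cite{BS}
with a positivity criterion.

\bigskip

Yang \cite{Y} gave a criterion on the Cauchy data which allows higher order
nonlinearities: the large part of the data should lie outside the ball of radius $R$
and be almost outgoing. His argument, the only proof of this result known to us, treats
the regions $r\geq t+R$ and $r\leq t+R$ by separate bootstrap arguments. It combines the
energy estimate, the integrated energy estimate and the $p$-weighted inequalities of
Dafermos--Rodnianski \cite{DR}. It obtains decay in time by a dyadic pigeonhole
argument, and controls the null form in mixed norms on the two null foliations. Here we
obtain the result from a single weighted energy inequality.

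\bigskip

We keep the notation of \cite{Y}. In polar coordinates $(t,r,\om)$, let $\nabb$ be
the angular gradient and
\[
\pa_u=\pa_t-\pa_r,\qquad \pa_v=\pa_t+\pa_r,\qquad \good=(\pa_v,\nabb).
\]
With $\Om_{ij}=x_i\pa_j-x_j\pa_i$, we use the families $Z=\{\pa_t,\Om_{ij}\}$ and
$\Ga=\{\pa_t,\pa_i,\Om_{ij}\}$. Put $\psi_I=rZ^I\phi$ and, at $t=0$,
\begin{align*}
E_0(R)&=\sum_{|I|\leq4}\Big(\int_{r\geq R}r^{1+\a}|\good\psi_I|^2\,drd\om
+\int_{r\leq R}|\pa Z^I\phi|^2\,dx\Big),\\
E_1(R)&=\sum_{|I|\leq4}\int_{r\geq R}\big(|\pa_u\psi_I|^2+\psi_I^2\big)\,drd\om .
\end{align*}
Time derivatives at $t=0$ are computed from the equation. As usual, each derivative
of $F$ with respect to $\Ga$ and $U$ is taken to be bounded, uniformly in $(t,x)$ and
$R$, for $U$ in bounded sets. We also fix a constant $K$ and assume that the
coefficient $q(t,x)$ of $\phi^2$ in the Taylor expansion of $F$ satisfies
\begin{equation}\label{hq}
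|\Ga^Iq|\leq K(1+r)^{-1},\qquad |I|\leq 4 .
\end{equation}
All other quadratic terms inside the cylinder are arbitrary.

\begin{thm}\label{main}
Let $\a\in(0,1)$ and $0<\ep_0\leq\frac14$. There are constants $R(\a)$ and $C$,
depending only on $\a$, $K$ and the bounds for $F$, with the following property.
Suppose that $R\geq R(\a)$ and
\begin{gather}
E_0(R)\leq R^{-2+\a},\qquad E_1(R)\leq R^{\ep_0\a},\label{hE}\\
|\nabla\phi_0|+|\phi_1|\leq K.\label{hbd}
\end{gather}
If $F$ depends on $\phi$ itself, and not only on $\pa\phi$, suppose also that
\begin{equation}\label{hball}
R^{-2}\int_{r\leq R}\phi_0^2\,dx\leq KR^{-2+\a}.
\end{equation}
Then \eqref{eq} has a smooth solution for all $t\geq0$, and
\begin{align}
|\good\phi|&\leq C(1+r)^{-\frac32},\label{c1}\\
|\pa_u\phi|&\leq CR^{\a-\frac12}(1+r)^{-1}(1+t-r+R)^{-\frac12-\frac12\a},
\qquad t+R\geq r,\label{c2}\\
|\pa_u\phi|&\leq C(1+r)^{-1}R^{\frac12\ep_0\a}.\label{c3}
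\end{align}
\end{thm}

\begin{remark}
This is Theorem 1 of \cite{Y} with four corrections. The statement printed there is
false, and Section \ref{examples} gives a counterexample for each correction. None of
them excludes a case established in \cite{Y}.
\begin{enumerate}
\item Condition \eqref{hball} is not stated in \cite{Y}, but an equivalent bound is
used in Section 4.2 there.
\item Condition \eqref{hq} is not stated either. Inside the cylinder, \cite{Y}
estimates only terms quadratic in $\pa\phi$.
\item Condition \eqref{hbd} is implied by the conclusion at $t=0$.
\item The factor $R^{\a-\frac12}$ in \eqref{c2} is absent in \cite{Y}, where the
proof assumes $\a<\frac14$. For $\a\leq\frac12$ it is a gain, and for $\a>\frac12$ it
cannot be removed.
\end{enumerate}
In other respects Theorem \ref{main} is stronger. There is no loss $(1+r)^\delta$ in
\eqref{c1} or \eqref{c2}. The exponent $\ep_0$ is $\frac1{2N}$ in \cite{Y}, where
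$N\geq3$ is the order of $F$, and here it does not depend on $N$.
\end{remark}

The proof has three steps. First, Nirenberg's exponential substitution (see
\cite{Kl80}) removes the null form. This uses that \eqref{eq} is a scalar equation.
Second, one multiplier gives the energy, the flux and the integrated energy, with their
time weights already included. Its weight on $\pa_u$ is small where the data are large,
so the two regions need not be separated. Third, we measure the solution on unit shells
in an algebra norm, which reduces the nonlinear estimate to a comparison of explicit
weights.

The multiplier is built from known pieces. It is the fractional Morawetz field of
Lindblad--Sterbenz \cite{LS}, continued for $r\geq t+R$ in the manner of the $r^p$ field
of \cite{DR}. We modulate it by a radial factor from the theory of local energy estimates
\cite{Mo,HWY}; compare Metcalfe--Stewart \cite[Section 2]{MS}. The pairing of local
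energy with Sobolev inequalities on shells comes from Keel--Smith--Sogge \cite{KSS}.
From \cite{Y} we take the ideas of bootstrapping the source term and of bounding $r\phi$
along outgoing rays. Apart from the examples, we use without proof only local existence
and textbook Sobolev, Hardy, Poincar\'e and elliptic inequalities.

\section{Preliminaries and the energy identity}

Implicit constants depend only on $\a$, $K$ and the bounds for $F$, and $R$ is large in
terms of these. Set
\[
p=1+\a,\qquad M=R^{\frac12\ep_0\a}\leq R^{\frac\a8},\qquad
D=R^{\a-\frac12}\leq R^{\frac\a2},\qquad \ep=\tfrac1{12}\a(1-\a).
\]
Then $D^2R^{-p}=R^{\a-2}$ and $R^{p-2}=D^2R^{-\a}$, and
\begin{equation}\label{gain}
M^6R^{-\a+2\ep}\leq R^{-\ep},\qquad R^{\a-1+2\ep}\leq R^{-\ep}.
\end{equation}

\subsection{The weighted energy inequality}

Let $f(\lambda)=D^2M^{-2}+R^\a\lambda+\lambda^p$ and define
\begin{gather*}
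\tau=\max\{t-r+R,0\},\qquad \si=\tau+2r,\qquad \rho=R+|t-r|,\\
a=f(\si),\qquad b=f(\tau),\qquad m=(1+\min\{t,r\})^{-1-\ep}.
\end{gather*}
These weights satisfy
\begin{equation}\label{weights}
\tau\leq\rho\leq R+t+r\leq\si\leq\rho+2r,\qquad b\leq a\sim\si^p,\qquad
(1+\tau)D^2M^{-2}\leq b\les\rho^p .
\end{equation}
For a function $w$, write $\psi=rw$ and $e[w]=a|\good\psi|^2+b|\pa_u\psi|^2$.

\begin{prop}\label{energy}
For smooth $w$ on $[0,T]\times\R^3$, with all integrals restricted to $0\leq t\leq T$,
\begin{multline*}
\sup_t\int e[w]\,drd\om+\sup_{u_0}\int_{t-r=u_0}a|\pa_v\psi|^2\,drd\om
+\iint m\,e[w]\,drd\om dt\\
\les\int_{t=0}e[w]\,drd\om+\iint m^{-1}a|\Box w|^2\,dxdt .
\end{multline*}
\end{prop}

\begin{proof}
Let $h=r^\ep/(1+r^\ep)$, so that $(1+r)^{-1-\ep}\les h'\leq\ep h/r$. Put
$\tilde a=(2+h)a$ and $\tilde b=(2-h)b$. Since
$r\Box w=-\pa_u\pa_v\psi+r^{-2}\Delta_\om\psi$, the following holds after integration
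in $\om$:
\begin{equation}\label{identity}
\begin{split}
-2r\Box w\,(\tilde a\pa_v\psi+\tilde b\pa_u\psi)
={}&\pa_u\big(\tilde a|\pa_v\psi|^2+\tilde b|\nabb\psi|^2\big)
+\pa_v\big(\tilde b|\pa_u\psi|^2+\tilde a|\nabb\psi|^2\big)\\
&-(\pa_u\tilde a)|\pa_v\psi|^2-(\pa_v\tilde b)|\pa_u\psi|^2+\Lambda|\nabb\psi|^2,
\end{split}
\end{equation}
where $\Lambda=2(\tilde a-\tilde b)/r-\pa_v\tilde a-\pa_u\tilde b$. The weights are
locally absolutely continuous, with $\pa_v\tau=0$, $\pa_v\si=2$, $\pa_u\tau\leq2$ and
$\pa_u\si\leq0$. Hence $-\pa_u\tilde a\geq h'a$, $-\pa_v\tilde b=h'b$ and
\[
\Lambda\geq4\Big(\frac{a-b}{r}-f'(\si)-f'(\tau)\Big)
+\Big(\frac{2h}{r}-h'\Big)(a+b)-2hf'(\si).
\]
The first bracket is nonnegative by the trapezoid rule on $[\tau,\si]$, because $f'$ is
concave. Also $2rf'(\si)\leq\si f'(\si)\leq pa$. So
$\Lambda\geq(2-p-\ep)ha/r\geq h'a$, and the second line of \eqref{identity} is at least
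$h'e[w]$.

Integrate \eqref{identity} over $\{0\leq t\leq t_0,\ t-r\leq u_0,\ t+r\leq v_0\}$. The
boundary terms on the axis cancel, since there $\tilde a=\tilde b$,
$|\pa_v\psi|=|\pa_u\psi|$ and $\nabb\psi=0$. The density on time slices is comparable to
$e[w]$. The flux through $t-r=u_0$ controls $a|\pa_v\psi|^2$, and the flux through
$t+r=v_0$ is nonnegative. Finally $m\les h'+(1+t)^{-1-\ep}$, and the last function is
integrable in time. Let $\mathcal E<\infty$ be the left side of the proposition
restricted to $t+r\leq v_0$. We have shown that
\[
\mathcal E\les\int_{t=0}e[w]\,drd\om+\iint_{t+r\leq v_0}r|\Box w|\sqrt{a\,e[w]}\,drd\om dt .
\]
The last integral is at most $\mathcal E^{1/2}(\iint m^{-1}a|\Box w|^2dxdt)^{1/2}$.
Absorb $\mathcal E$ and let $v_0\to\infty$.
\end{proof}

\subsection{Estimates on shells}

Let $\ell=R/\lfloor R\rfloor\in[1,2)$. For $s\in\{\ell,2\ell,\dots\}$ let
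$\Cs=\{s-\ell\leq r\leq s\}$, so that no shell crosses $r=R$. For fixed $(t,s)$ define
\[
|w|_0=s^{-1}\|w(t)\|_{L^2(\Cs)},\qquad \|w\|_k=\sum_{|I|\leq k}|\Ga^Iw|_0,\qquad
[w]_k=\sum_{|I|\leq k}|Z^Iw|_0 .
\]
We omit the index $k=4$. Both $\Ga$ and $Z$ commute with $\Box$, and commutators of $\Ga$
with $\pa$ are constant combinations of $\pa$.

The first shell is a ball. On the others $s^{-2}dx\sim drd\om$, and they are all copies
of $[0,\ell]\times\mathbb S^2$. Sobolev's inequality therefore gives, uniformly in $s$,
\begin{equation}\label{sob}
\|w\|_{L^6(\Cs,\,s^{-2}dx)}\les\|w\|_1,\qquad \sup_{\Cs}|w|\les\|w\|_2,\qquad
\sup_{\Cs}|w|\les[w]_2+[\pa_rw]_2\quad(\text{the last for }s>\ell).
\end{equation}
When four derivatives fall on a product, at most one factor receives more than two. Thus
\begin{equation}\label{alg}
\|w_1w_2\|\les\|w_1\|\,\|w_2\|,\qquad\qquad
\|H(t,x,U)\|\les1\quad\text{if }\|U\|\les1,
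\end{equation}
for any $H$ whose derivatives are bounded like those of $F$. We also have
\begin{equation}\label{hardy}
s|\pa w|_0+|w|_0\sim\Big(\int_{\Cs}|\pa(rw)|^2drd\om\Big)^{\frac12}+|w|_0 .
\end{equation}
This is immediate for $s>\ell$, and it is Hardy's inequality for $s=\ell$.

The next lemma shows that the equation lets us pass from $Z$ to $\Ga$. It also applies
at $t=0$.

\begin{lem}\label{shell}
Let $\phi$ solve \eqref{eq}. Suppose that $|U|\les1$ on $\Cs$ and $[U]\leq1$ at time $t$.
Then
\begin{equation}\label{sh1}
\|U\|\les[U],\qquad \|F\|\les[U]^2,\qquad \|\pa\phi\|\les[\pa\phi]+[\phi]^2 .
\end{equation}
If $A=0$, then also
\begin{equation}\label{sh2}
\|F\|\les[U]^3+\cyl\big([\pa\phi]\,[U]+s^{-1}[\phi]^2\big).
\end{equation}
\end{lem}

\begin{proof}
For $r\geq\frac12$ we have $|\nabla^2w|\les|\Om\nabla w|+|\Delta w|$. Indeed, the first
term bounds every entry of the Hessian except the purely radial one, which is determined
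by the trace. On $r\leq\frac12$ use the interior $L^2$ estimate for $\Delta$. Since
$\Delta=\Box+\pa_t^2$, we get $\|\pa w\|_1\les[\pa w]_1+|\Box w|_0$. Applied to
$\Ga^Iw$ with $|I|\leq k$, this gives
$\|\pa w\|_{k+1}\les\|\pa w\|_k+\sum_Z\|\pa Zw\|_k+\|\Box w\|_k$. By induction,
\begin{equation}\label{ell}
\|\pa w\|_{k+1}\les[\pa w]_{k+1}+\|\Box w\|_k,\qquad k\leq3 .
\end{equation}
As $\|\phi\|_{k+1}\les[\phi]_{k+1}+\|\pa\phi\|_k$, it follows that
$\|U\|_{k+1}\les[U]+\|F\|_k$.

For $k\leq3$, the chain rule and $|U|\les1$ give $\|F\|_k\les\|U\|_k+\|U\|_k^3$. Here a
term with two or three differentiated factors $U$ has at most $k-1$ derivatives on each,
and we put these factors in $L^6$. Induction on $k$ now gives $\|U\|\les[U]$. Then
$\|F\|\les[U]^2$ by Taylor's formula and \eqref{alg}, and \eqref{ell} completes
\eqref{sh1}.

If $A=0$, the quadratic part of $F$ vanishes for $s>R$. For $s\leq R$ its norm is
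$\les\|\pa\phi\|\|U\|+s^{-1}\|\phi\|^2$ by \eqref{hq}. The remainder has norm
$\les\|U\|^3$. Inserting \eqref{sh1} gives \eqref{sh2}.
\end{proof}

\section{The solution on $\{t\geq0\}$}

We assume \eqref{hball} until Section \ref{nophi}. Throughout, $|I|\leq4$.

\subsection{The data}\label{data}

In this subsection $t=0$. The hypotheses give
\begin{equation}\label{dat}
\int_{r\leq R}|\pa\psi_I|^2drd\om\les R^{\a-2},\quad
\int_{r\geq R}r^p|\good\psi_I|^2drd\om\les D^2,\quad
\int_{r\geq R}(|\pa\psi_I|^2+\psi_I^2)\,drd\om\les M^2 .
\end{equation}
Only the first bound needs comment. By Hardy's inequality on the ball, its left side is
$\les\int_{r\leq R}(|\pa Z^I\phi|^2+R^{-2}|Z^I\phi|^2)dx$. For the second term use
\eqref{hball} if $|I|=0$, and $|Zw|\les R|\pa w|$ otherwise.

Integrating from the origin, we deduce
\begin{equation}\label{sphere}
\int\psi_I^2\,d\om\les rR^{\a-2},\qquad r\leq R .
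\end{equation}
With \eqref{hardy}, this gives
\begin{equation}\label{datshell}
[U]^2\les s^{-1}R^{\a-2}\quad(s\leq R),\qquad\qquad \sum_{s>R}s^2[U]^2\les M^2 .
\end{equation}
The last inequality in \eqref{sob} and \eqref{hbd} show that $|U|\les1$. So Lemma
\ref{shell} applies, and $\|U\|\les[U]$ is small on every shell.

We now remove the null form. A quadratic form vanishing on the light cone is a multiple
of the Minkowski form, so
$A^{\mu\nu}\pa_\mu\phi\pa_\nu\phi=\kappa\,\pa^\mu\phi\pa_\mu\phi$ for a constant
$\kappa$. If $\kappa\neq0$, let $\Phi=(1-e^{-\kappa\phi})/\kappa$. Then
\[
\pa\Phi=e^{-\kappa\phi}\pa\phi,\qquad
\Box\Phi=e^{-\kappa\phi}\big(F-\kappa\,\pa^\mu\phi\pa_\mu\phi\big).
\]
Express the right side in terms of $(\Phi,\pa\Phi)$ and multiply it by a cutoff in $\Phi$
which equals $1$ near $0$. The result is an equation of the form \eqref{eq} with $A=0$
and the same $q$. Our solution will be uniformly small, so the cutoff plays no role, and
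the estimates \eqref{c1}--\eqref{c3} for $\Phi$ imply those for $\phi$.

The new data still satisfy \eqref{dat}. Indeed,
$\|\Phi-\phi\|+\|\pa(\Phi-\phi)\|\les[U]^2$ by \eqref{alg}. In view of \eqref{hardy}, it
suffices to note that \eqref{datshell} gives
\[
\sum_{s\leq R}s^2[U]^4\les R^{2\a-3}\leq R^{\a-2},\qquad
\sum_{s>R}s^{p+2}[U]^4\les R^{p-2}M^4\leq D^2,\qquad
\sum_{s>R}s^{2}[U]^4\les M^2 .
\]
From now on we write $\phi$ for $\Phi$ and assume $A=0$.

For $r\leq R$ we have $a,b\les R^p$. For $r\geq R$ we have $a\les r^p$ and $b=D^2M^{-2}$.
Thus \eqref{dat} yields
\begin{equation}\label{e0}
\int_{t=0}e[Z^I\phi]\,drd\om\les D^2 .
\end{equation}

\subsection{Bootstrap argument}\label{boot}

Initially $\sum_ss^2\|U\|^2<\infty$, that is, $\Ga^IU\in L^2(\R^3)$. By \eqref{alg}, the
usual iteration with the ordinary energy inequality (see \cite[Chapter I]{So}) gives a
smooth solution on a maximal interval $[0,T_*)$, with $\Ga^IU\in C([0,T_*);L^2)$. By
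Gronwall's inequality, $T_*=\infty$ if $\|U\|$ stays bounded uniformly in $t$ and $s$.

In estimates on $\Cs$ we evaluate all weights at $(t,s)$. On the shell, $a,m,\si,\rho$
are comparable to these values and $b$ is at least as large. Let
\[
\mathcal N(T)=\int_0^T\sum_sm^{-1}a\,s^2\|F\|^2\,dt .
\]
This is finite and continuous for $T<T_*$. Indeed, on $[0,T]$ the summand is at most
$C_Ts^4\|U\|^4$, and $\sum_ss^2\|U\|^2$ is bounded. Our bootstrap assumption is
\begin{equation}\label{BA}
\mathcal N(T)\leq D^2,\qquad |U|\leq1\quad\text{on }[0,T]\times\R^3 .
\end{equation}
It holds for small $T$. Under it, Proposition \ref{energy} for $w=Z^I\phi$ has right side
$\les D^2$.

Define $y(t,s)\geq0$ by $s^2b\,y^2=\sum_I\int_{\Cs}e[Z^I\phi]\,drd\om$. Then
\begin{equation}\label{y}
y\les\frac{D}{s\sqrt b},\qquad\qquad \int_0^T\sum_sm\,s^2b\,y^2\,dt\les D^2 .
\end{equation}
To bound $\psi_I(t,r,\om)$, follow the outgoing ray back to $t=0$ or to the axis. This
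takes time at most $r$, and $\si\geq\rho+2\lambda$ at time $\lambda$ after the start of
the ray. By \eqref{weights},
\[
\int_0^r(\rho+2\lambda)^{-p}d\lambda\les\rho^{-\a}\min\{1,r/\rho\}\les\rho^{-\a}r/\si .
\]
The flux bound of Proposition \ref{energy} and the Cauchy--Schwarz inequality give
\begin{equation}\label{ray}
\int\psi_I^2(t,r,\om)\,d\om\les D^2\rho^{-\a}\frac r\si
+\mathbf 1_{r\geq t+R}\int\psi_I^2(0,r-t,\om)\,d\om .
\end{equation}
For $0\leq r-t\leq R$, where $\rho\sim R$, we have absorbed the initial value into the
first term by \eqref{sphere}. Integrating over $\Cs$ and using \eqref{hardy}, we obtain
\begin{equation}\label{z}
[\phi]\les z,\qquad [\pa\phi]\les y+\frac zs,\qquad\text{where}\quad
z=z_1+\frac gs,\quad z_1=\frac{D\rho^{-\a/2}}{\sqrt{s\si}} .
\end{equation}
Here $g(t,s)\geq0$ comes from the last term of \eqref{ray}. It vanishes unless $s>t+R$,
and $\sum_sg^2\les M^2$ by \eqref{dat}.

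Since $b\geq(1+\tau)D^2M^{-2}$ and $\si\leq2s(1+\tau)$, it follows that
\begin{equation}\label{small}
[U]\les y+z\les M(s\si)^{-\frac12}\leq MR^{-\frac12}.
\end{equation}
Lemma \ref{shell} now applies. It gives $|U|\les\|U\|\les MR^{-1/2}$, which improves the
second half of \eqref{BA}. It also gives
\begin{equation}\label{F}
\|F\|\les y^3+\cyl\,(y+z)y+z^3+\cyl\,s^{-1}z^2 .
\end{equation}
We show that each term contributes $\les R^{-\ep}D^2$ to $\mathcal N(T)$.

\medskip
\noindent\emph{The terms containing $y$.} Put $\Theta=a/(m^2b)$. By the second bound in
\eqref{y}, it suffices to prove
\begin{equation}\label{theta}
\Theta y^4+\cyl\,\Theta(y^2+z^2)\les R^{-\ep}.
\end{equation}
We use \eqref{gain} and $z_1^2\leq D^2\rho^{-p}s^{-1}\leq R^{\a-2}s^{-1}$. Note that $g=0$
for $s\leq R$.

If $\tau\geq s$, then $b\sim a\gtrsim R^p$. So $\Theta\les s^{2+2\ep}$ and
$y^2\les R^{\a-2}s^{-2}$, and the left side of \eqref{theta} is $\les R^{\a-1+2\ep}$.

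If $\tau\leq s$, then $s\sim\si\geq R$. From $b\geq D^2M^{-2}$ we get
\[
\Theta y^4\les s^{p-2+2\ep}D^4b^{-3}\les M^6R^{-\a+2\ep}.
\]
If in addition $s\leq R$, then $t\leq\tau\leq R$ and
$\Theta\les R^{p+2\ep}(1+t)^2b^{-1}$. Moreover $b\geq(1+t)D^2M^{-2}$ and $b\geq R^\a t$.
Hence
\begin{align*}
\Theta y^2&\les R^{p-2+2\ep}(1+t)^2D^2b^{-2}\leq M^4R^{-\a+2\ep},\\
\Theta z^2&\les R^{-1+2\ep}(1+t)^2D^2b^{-1}\les M^2R^{-1+2\ep}+R^{\a-1+2\ep},
\end{align*}
where the last two terms cover $t\leq1$ and $1\leq t\leq R$ respectively. This proves
\eqref{theta}.

\medskip
\noindent\emph{The remaining terms.} We use $m^{-1}a\,s^2\les s^{3+\ep}\si^p$. For $z_1^3$,
compare the sum with an integral and integrate first in $t+r$ with $t-r$ fixed. The
contribution is
\[
\les D^6\iint\rho^{-3\a}\si^{\a-2+\ep}\,drdt\les D^6\int_R^\infty\rho^{-1-2\a+\ep}d\rho
\les D^2R^{2\a-2+\ep}.
\]
The contribution of $(g/s)^3$ is
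\[
\les\int_0^\infty\sum_{s>t+R}s^{p-3+\ep}g^6\,dt\les M^6R^{p-2+\ep}=D^2M^6R^{-\a+\ep}.
\]
For $s\leq R$ we have $\rho\sim\si\sim R+t$, so $s^{-1}z^2$ contributes
\[
\les D^4\sum_{s\leq R}s^{\ep-1}\int_0^\infty(R+t)^{-p}dt\les D^2R^{\a-1+\ep}.
\]
By \eqref{gain}, we conclude that $\mathcal N(T)\les R^{-\ep}D^2$. For large $R$ this
improves the first half of \eqref{BA}. Hence \eqref{BA} and \eqref{small} hold for all
$T<T_*$, and $T_*=\infty$.

\subsection{Pointwise estimates}\label{pointwise}

By \eqref{sh1}, \eqref{y} and \eqref{z},
\begin{equation}\label{grad}
\sup_{\Cs}|\pa\phi|\les y+\frac zs+z^2\les\frac{D}{s\sqrt b}.
\end{equation}
For $z_1$ we used $s^{1/2}z_1\leq D\rho^{-p/2}\les\min\{1,Db^{-1/2}\}$. For $g/s$ we used
that $Db^{-1/2}=M\leq s$ wherever $g\neq0$. Since $b\geq D^2M^{-2}$, \eqref{grad} gives
\eqref{c3}. Since $b\geq\tau^p$, it gives \eqref{c2} for $t-r+R\geq3$.

For the remaining bounds, let $\psi=r\phi$ and write the equation as
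\begin{equation}\label{transport}
\pa_u\pa_v\psi=r^{-1}\Delta_\om\phi-rF .
\end{equation}
In the strip $0\leq t-r+R\leq3$ we have $\|U\|\les M/r$ by \eqref{small}. By \eqref{sh2},
the right side of \eqref{transport} is then $O(M^3r^{-2}+\mathbf 1_{r\leq R}M^2r^{-1})$.
An outgoing ray in the strip starts at a radius in $[R-3,R]$. At that point
$|\pa_u\psi|\les R^{\frac\a2-1}+M^2/R$ by \eqref{dat}, \eqref{hardy} and \eqref{sh1}.
Integrating along the ray, we get
\[
r|\pa_u\phi|\leq|\pa_u\psi|+|\phi|\les R^{\frac\a2-1}+M^3/R\les D .
\]
This completes \eqref{c2}.

Finally, let $s>\ell$. Use the last inequality in \eqref{sob} with $\pa_r=\pa_t-\pa_u$,
then \eqref{transport}, the energy bound and \eqref{small}:
\[
\sup_{\Cs}|\pa_v\psi|\les[\pa_v\psi]_3+[\pa_u\pa_v\psi]_2
\les D\si^{-\frac p2}+s^{-1}[U]+s[U]^2\les s^{-\frac12}.
\]
Also $|\phi|+|\Om\phi|\les[U]\les s^{-1/2}$. Since
$r|\good\phi|\les|\pa_v\psi|+|\phi|+|\Om\phi|$, this proves \eqref{c1} for $r\geq\ell$.
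For $r\leq\ell$ it follows from $|U|\leq1$. Theorem \ref{main} is now proved under
\eqref{hball}.

\subsection{Nonlinearities independent of $\phi$}\label{nophi}

Suppose $F=F(t,x,\pa\phi)$ and drop \eqref{hball}. The only new feature is the mean value
of $\phi_0$ on the ball, which we remove by subtracting a free wave.

Before and after the substitution, the nonlinearity vanishes to second order in
$\pa\phi$. After it, the order is three for $r\geq R$. So when $[U]$ is small, the term
$\|F\|\les\|\pa\phi\|^2$ in \eqref{ell} can be absorbed. Lemma \ref{shell} then gives
\begin{equation}\label{sh3}
\|\pa\phi\|\les[\pa\phi],\qquad\text{and, after the substitution,}\qquad
\|F\|\les[\pa\phi]^3+\cyl[\pa\phi]^2 .
\end{equation}

Let $c$ be the mean of $\phi_0$ over $\{r\leq R\}$. By Poincar\'e's inequality, the first
bound in \eqref{dat} holds for $\phi-c$, and hence so does \eqref{sphere}. The last bound
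in \eqref{dat} gives $\int\psi^2(0,R,\om)d\om\les M^2$. Comparing the two at $r=R$, we
find $|c|\les M/R$. Thus $[U]$ is still small at $t=0$ and Lemma \ref{shell} applies. By
\eqref{sh3}, $[\pa\Phi]\les[\pa\phi]$, so $\Phi$ inherits the interior part of the bound
on $E_0$. It inherits the last two bounds in \eqref{dat} as before. Hence this paragraph
applies to $\Phi$ as well, and we again rename it $\phi$.

Choose a smooth even $\chi$ with values in $[0,1]$, equal to $1$ on $[1-R,R-1]$ and
supported in $[-R,R]$. Define a smooth free wave $\phi_*$ by
\[
r\phi_*=\psi_*=\frac c2\int_{t-r}^{t+r}\chi(\lambda)\,d\lambda,\qquad\text{so that}\quad
\pa_v\psi_*=c\chi(t+r),\quad \pa_u\psi_*=-c\chi(t-r).
\]
At $t=0$ we have $\pa\psi_*=0$ for $r\geq R$. For $r\leq R$, $\pa(cr-\psi_*)$ is $O(M/R)$
and is supported in $r\geq R-1$. So $\phi-\phi_*$ satisfies the first bound in
\eqref{dat}, as well as \eqref{sphere} and \eqref{e0}.

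Repeat Section \ref{boot}, using $\phi-\phi_*$ in place of $Z^I\phi$ for $|I|=0$ in
Proposition \ref{energy} and in the definition of $y$. For $r\geq t+R$ we have
$\pa_v\psi_*=0$, so \eqref{ray} holds for $\psi$. For $r\leq t+R$ it holds for
$\psi-\psi_*$, and $|\phi_*|\les M/\si$ there. Everywhere $|\pa\psi_*|\les M/\rho$. Thus
\eqref{z} becomes
\[
[\phi]\les z+\frac M\si,\qquad [\pa\phi]\les y+\frac zs+\frac M{\rho s},\qquad
\text{and}\qquad
\frac M{\rho s}\leq\frac{D\rho^{-p/2}}{s}=z_1\Big(\frac{\si}{\rho s}\Big)^{\frac12}.
\]
The last expression is $\les z_1$ for all $s$, and $\les s^{-1/2}z_1$ for $s\leq R$. It is
also $\les D/(s\sqrt b)$. Therefore $[U]\les M(s\si)^{-1/2}$ as before, and \eqref{sh3}
gives \eqref{F} and the final bound in \eqref{grad}. The rest of the proof is unchanged,
apart from an extra term $|\pa_v\psi_*|\les M/\si\leq s^{-1/2}$ in the estimate of
$[\pa_v\psi]_3$. This finishes the proof of Theorem \ref{main}.

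\section{The corrections to the statement}\label{examples}

The following radial examples are not used in the proof. Each satisfies \eqref{null}, and
satisfies \eqref{hE} for any fixed $\a\in(0,1)$ and $\ep_0>0$ once $R$ is large. Let
$\eta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

\medskip
\noindent\textbf{1. Condition \eqref{hball}.} Take $F=-\phi^3$ and $c=R^{-1}\log R$.
Prescribe $\phi_0=c\,\eta(r-R)$ and $\pa_v(r\phi)|_{t=0}=c\,\eta(r-R+1)$. At $t=0$ the
equation gives
\begin{align*}
\pa\pa_t^k\phi&=O(c^3+cR^{-1}\mathbf 1_{r\geq R-1})&&\text{for }r\leq R,\\
\pa_v\pa_t^k(r\phi)&=O(Rc^3)&&\text{for }R\leq r\leq R+1,
\end{align*}
and the data vanish for $r\geq R+1$. Hence $E_0=O(R^{-2}\log^2R)$ and $E_1=O(\log^2R)$.
In the cone $t+r<R-1$ the solution solves $\ddot\phi=\phi^3$ with data $(c,0)$. It blows
up at time $O(R/\log R)$.

\medskip
\noindent\textbf{2. Condition \eqref{hq}.} Take $F=-\eta(r-R+1)\phi^2$,
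$\phi_0=R^{-7/4}\eta(4r/R-1)$ and $\phi_1=0$. Then $E_0=O(R^{-5/2})$, $E_1=0$, and
\eqref{hbd} and \eqref{hball} hold. In the cone $t+r<R/4$ the solution solves
$\ddot\phi=\phi^2$. It blows up at time $O(R^{7/8})$.

\medskip
\noindent\textbf{3. Condition \eqref{hbd}.} For $V=\phi+\phi^3$, the equation
$\Box V=-V^5$ is \eqref{eq} with
\[
F=-\frac{6\phi\,\pa^\mu\phi\pa_\mu\phi+(\phi+\phi^3)^5}{1+3\phi^2}=O(|U|^3+|U|^{13}).
\]
It has the static solutions $V_\lambda=\lambda^{1/2}(\lambda^2+r^2/3)^{-1/2}$. Take
$V=\eta(r-1)V_\lambda$ and $\pa_tV=0$ at $t=0$, and let $\lambda\to0$. For $r\leq1$ all
time derivatives vanish, and
\[
\int_{r\leq1}|\nabla\phi_0|^2dx=\int_{r\leq1}\frac{|\nabla V_\lambda|^2}{(1+3\phi_0^2)^2}\,dx\to0
\]
by rescaling and dominated convergence. For $1\leq r\leq2$ all derivatives are
$O(\lambda^{1/2})$. So $E_0\to0$, $E_1=0$ and $\|\phi_0\|_{L^2}\to0$. But
$\phi_0(0)\to\infty$ and $\phi_0=0$ at $r=2$. Hence $\sup|\nabla\phi_0|\to\infty$, and the
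pointwise estimates fail at $t=0$.

\medskip
\noindent\textbf{4. The factor $R^{\a-\frac12}$.} Take $F=0$ and
\[
r\phi=R^{\frac\a2-1}\big(\zeta(t+r-R/2)-\zeta(t-r-R/2)\big),
\]
where $\zeta\in C_c^\infty(-1,1)$ is small and $\zeta''(0)\neq0$. All hypotheses of Theorem
\ref{main} hold. At $t=R/2$ and as $r\to0$,
\[
|\pa_u\phi|\to2|\zeta''(0)|R^{\frac\a2-1}\sim R^{\a-\frac12}(1+t+R)^{-\frac12-\frac12\a}.
\]
So the power of $R$ in \eqref{c2} is sharp.

\end{document}
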